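\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{rem}[thm]{Remark}

\def\QQ{{\mathbb{Q}}}
\def\CC{{\mathbb{C}}}
\def\ZZ{{\mathbb{Z}}}
\def\PP{{\mathbb{P}}}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Jacobian varieties with prescribed elliptic factors in lower genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any $r$ complex elliptic curves occur together in the Jacobian of some curve. Hidalgo constructed such a curve with genus of order $r2^{r/2}$ and conjectured that its genus is optimal. We disprove the conjecture by lowering the order to $r2^{r/3}$. We also show that $r2^{r/3}$ is the true order of growth when the elliptic curves must be factors in the group algebra decomposition for a finite group acting on the curve. In particular, in genus $g$ such a decomposition has at most $3\log_2 g$ elliptic factors with independent moduli, and the constant $3$ is best possible.
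\end{abstract}

\maketitle

\section{Introduction}

Given elliptic curves $E_1,\dots,E_r$ over $\CC$, let $e(E_1,\dots,E_r)$ be the least genus of a curve $X$ whose Jacobian admits an isogeny
\begin{equation}\label{eq:goal}
JX\sim E_1\times\cdots\times E_r\times A,
\end{equation}
where $A$ is a product of Jacobians. Let $e(r)$ be the maximum of these numbers over all $r$-tuples. Hidalgo \cite{hid} poses the following problem.

\begin{question}
What is the value of $e(r)$?
\end{question}

It is known that $e(2)=2$ and $e(3)=3$; explicit curves are given in \cite{hlp} and \cite{hid}. For $r\geq4$, Hidalgo proves in \cite[Theorem 5]{hid} that $e(r)\leq b(r)$, where
\[
b(r)=\begin{cases}1+2^{(r-2)/2}\,r & \text{if $r$ is even,}\\ 1+2^{(r-3)/2}\,(r-1) & \text{if $r$ is odd.}\end{cases}
\]
He conjectures a positive answer to the next question.

\begin{question}
Is $e(r)=b(r)$ for all $r\geq4$?
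\end{question}

Special tuples can be far cheaper. The examples of Ekedahl and Serre \cite{es} have $e(E_1,\dots,E_r)=r$ for values of $r$ as large as $1297$. To bound $e(r)$, however, one has to handle elliptic curves with algebraically independent $j$-invariants. Hidalgo does this with covers of the line whose group is an elementary abelian $2$-group, and he splits their Jacobians by the theorem of Kani and Rosen \cite{kr}.

In this paper we answer Question 2 in the negative. We then ask how much further any group action could go. Let $a(r)$ be the least integer with the following property: for every $r$-tuple there is a curve of genus at most $a(r)$, with an action of a finite group, such that $E_1,\dots,E_r$ are isogenous to $r$ different factors $B_W$ of the group algebra decomposition \eqref{eq:gad}. We determine $a(r)$ to within a factor of $7$. Our results are collected in the following statement.

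\medskip
\noindent{\bf Theorem.} {\it Let $r\geq4$ and $k=\lceil r/3\rceil$.
\begin{enumerate}
\item We have $e(4)\leq6$, $e(5)\leq8$, and
\[e(r)\leq 1+2^{k-2}(9k-1).\]
Hence $e(r)<b(r)$ for every $r\neq7$, and $e(r)/b(r)=O(2^{-r/6})$.
\item We have
\[1+2^{(r-4)/3}(r-1)\;\leq\; a(r)\;\leq\; 1+2^{k}(3k-1).\]
\end{enumerate}}
\medskip

The upper bounds come from forming fiber products over a well chosen intermediate cover. The lower bound holds for all finite groups and all signatures. We do not determine $e(r)$ itself, so Question 1 remains open.

Section \ref{S:tech} contains the decompositions and the low genus curves that we use. Part (1) is proved in Theorems \ref{T:line} and \ref{T:ell} and Corollary \ref{C:conj}. Part (2) is proved in Theorems \ref{T:upper} and \ref{T:lower}, and Corollary \ref{C:fam} applies it to families of completely decomposable Jacobians. Section \ref{S:comp} describes what the arguments leave open.

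\section{Techniques}\label{S:tech}

All curves are smooth, connected and projective over $\CC$. For $\lambda\neq0,1$ we write $E_\lambda$ for the curve $y^2=x(x-1)(x-\lambda)$. A double cover of $\PP^1$ branched at four points with cross ratio $\lambda$ is isomorphic to $E_\lambda$. For an elliptic curve $E$, put
\[\Lambda(E)=\{\lambda : E_\lambda\sim E\}.\]
This set represents infinitely many isomorphism classes, because $j(n\tau)\to\infty$ as $n\to\infty$ for every $\tau$ in the upper half plane.

\subsection{The group algebra decomposition}

Let a finite group $G$ act faithfully on a curve $X$, and let $Y=X/G$ have genus $h$. By \cite{lr} there is an isogeny
\begin{equation}\label{eq:gad}
JX\sim\prod_W B_W^{\,n_W}.
\end{equation}
Here $W$ runs over the irreducible rational representations of $G$, and $n_W$ is the dimension of $W$ over the division algebra $D_W=\End_G(W)$. The factor $B_W$ is the image of a primitive idempotent $\pi\in\QQ[G]$ belonging to $W$. The trivial representation gives $B_W\sim JY$.

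The algebra $\pi\QQ[G]\pi\cong D_W^{\rm op}$ acts on $B_W$ up to isogeny. So if $B_W$ is an elliptic curve without complex multiplication, then $D_W=\QQ$ and $W$ is absolutely irreducible.

For a branch point $p\in Y$, let $\sigma_p$ generate the stabilizer of a point above $p$. Let $c_p(W)$ be the codimension in $W$ of the subspace fixed by $\sigma_p$. If $W$ is nontrivial and absolutely irreducible of dimension $d$, then
\begin{equation}\label{eq:dim}
2\dim B_W=(2h-2)d+\sum_p c_p(W),
\end{equation}
since both sides equal the multiplicity of $W$ in $H_1(X,\QQ)$; see \cite{roj}.

\begin{rem}\label{R:field}
Suppose that $Y$ and a finite set $S\subset Y$ are defined over an algebraically closed subfield $K\subset\CC$. Then every finite cover of $Y$ which is unramified outside $S$ is defined over $K$ \cite[Exp.~XIII]{sga}. Abelian subvarieties and finite subgroups of its Jacobian are also defined over $K$ \cite{con}. Hence every elliptic isogeny factor of that Jacobian has its $j$-invariant in $K$.
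\end{rem}

\subsection{Intermediate coverings}

Let $N$ be a normal subgroup of $G$. By \cite[Proposition 5.2]{cr}, the decomposition of $J(X/N)$ under $G/N$ consists, up to isogeny, of those terms of \eqref{eq:gad} for which $N$ acts trivially on $W$.

Suppose now that $G\cong(\ZZ/2\ZZ)^m$ and that $X\to Y$ has $n$ branch points. Every nontrivial stabilizer has order $2$. The nontrivial characters $\chi$ of $G$ correspond to the intermediate double covers $X_\chi\to Y$, and $B_\chi$ is isogenous to the Prym variety $P_\chi$ of this double cover. Thus
\begin{equation}\label{eq:two}
g(X)=1+2^m(h-1)+2^{m-2}n,\qquad JX\sim JY\times\prod_{\chi\neq1}P_\chi .
\end{equation}
When $Y=\PP^1$, each $P_\chi=JX_\chi$ is a Jacobian.

We need three kinds of curves of low genus. All three occur in \cite[Theorems 2, 4 and 6]{hid}, and the first two are older; see \cite{hlp}. What matters for us is the double cover which each of them carries. The device in part (3), of passing to a base on which several cubics agree up to squares, is familiar from work on simultaneous quadratic twists such as \cite{im}.

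\begin{prop}\label{P:blocks}
Let $E,E_1,E_2,E_3$ be elliptic curves. There are infinitely many isomorphism classes of curves $C$ of each of the following kinds.
\begin{enumerate}
\item $C$ has genus $2$, it is a double cover of $E$ with two branch points, and $JC\sim E\times E_1$.
\item $C$ has genus $3$, it is a double cover of $E$ with four branch points, and $JC\sim E\times E_1\times E_2$.
\item $C$ is hyperelliptic of genus $5$, and $JC\sim E_1\times E_2\times E_3\times JD$ for a curve $D$ of genus $2$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $E=E_\lambda$.

(1) Choose $\mu\in\Lambda(E_1)$ with $\mu\neq\lambda$. Adjoin to $\CC(x)$ the square roots of $x(x-1)(x-\lambda)$ and $x(x-1)(x-\mu)$. The three intermediate double covers are $E_\lambda$, $E_\mu$ and a rational curve, so \eqref{eq:two} gives the genus and the decomposition. The map to $E$ is branched at the two points above $\mu$.

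(2) For distinct $u,v\in\CC\setminus\{0,1,\lambda\}$, adjoin the square roots of $x(x-1)(x-\lambda)$ and $x(x-u)(x-v)$. The intermediate double covers are $E_\lambda$, $E_\alpha$ and $E_\beta$, where
\[\alpha=\frac uv,\qquad \beta=\frac{(u-1)(v-\lambda)}{(u-\lambda)(v-1)}.\]
For fixed $\alpha\neq0,1$, the function $\beta$ of $v$ is not constant, because $\{1/\alpha,\lambda\}\neq\{\lambda/\alpha,1\}$. So the image of $(u,v)\mapsto(\alpha,\beta)$ contains a nonempty Zariski open subset of $\CC^2$. This subset meets $\Lambda(E_1)\times\Lambda(E_2)$ in a Zariski dense set, and we choose $(\alpha,\beta)$ there. The map to $E$ is branched at the four points above $u$ and $v$.

(3) Choose distinct $\lambda_i\in\Lambda(E_i)$. Let $M$ be the M\"obius transformation sending $\lambda_1,\lambda_2,\lambda_3$ to $\infty,2,-2$. Let $f$ be the monic cubic whose roots $a_1,a_2,a_3$ are $M(0),M(1),M(\infty)$. The curves
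\begin{equation}\label{eq:three}
y^2=f(x),\qquad y^2=(x-2)f(x),\qquad y^2=(x+2)f(x)
\end{equation}
are isomorphic to $E_{\lambda_1},E_{\lambda_2},E_{\lambda_3}$. Let $C$ have function field
\[\CC\bigl(x,\sqrt{x-2},\sqrt{x+2},\sqrt{f}\,\bigr).\]
Its seven intermediate double covers are the curves \eqref{eq:three}, the genus $2$ curve $D\colon y^2=(x^2-4)f(x)$, and three rational curves. This gives the genus and the decomposition. The subfield $\CC(x,\sqrt{x-2},\sqrt{x+2})$ equals $\CC(t)$, where $x=t^2+t^{-2}$. Hence $C$ is the hyperelliptic curve
\[y^2=(t^4-a_1t^2+1)(t^4-a_2t^2+1)(t^4-a_3t^2+1).\]

In each case, one quotient of $C$ by a group of automorphisms may be chosen from infinitely many isomorphism classes. A curve of genus at least $2$ has only finitely many such quotients, so we obtain infinitely many curves $C$.
\end{proof}

\subsection{Elements with large fixed spaces}

The lower bound rests on a standard device from the theory of linear groups, used for instance in \cite{gs}. If an element has a large fixed space, then many of its conjugates are needed to generate a group without fixed vectors.

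\begin{prop}\label{P:chain}
Let $W$ be an irreducible representation of a finite group $G$, of dimension $d$, and let $N$ be a normal subgroup of $G$. Suppose the fixed space of some $\sigma\in N$ has codimension $c>0$. Then the image of $N$ in ${\rm GL}(W)$ has order at least $2^{d/c}$.
\end{prop}

\begin{proof}
The vectors fixed by all conjugates of $\sigma$ form a proper $G$-stable subspace, which must be zero. Choose conjugates $\sigma_1,\sigma_2,\dots$ in turn, so that $\sigma_i$ moves some vector fixed by $\sigma_1,\dots,\sigma_{i-1}$. Stop when the common fixed space is zero. Each step lowers its dimension by at most $c$, so there are at least $d/c$ steps. Each step strictly enlarges the subgroup of ${\rm GL}(W)$ generated so far, and so at least doubles its order. All the $\sigma_i$ lie in $N$.
\end{proof}

\section{Results}\label{S:results}

We first give the constructions, over the line and then over an elliptic curve. After that we treat arbitrary group actions.

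\subsection{Examples over the line}

\begin{thm}\label{T:line}
Write $r=2u+3v$ with integers $u,v\geq0$, and let $k=u+v\geq1$. Then
\[e(r)\leq1+2^{k-2}(3u+9v-1).\]
In particular $e(r)\leq1+2^{k-2}(9k-1)$ for $r\geq2$ and $k=\lceil r/3\rceil$.
\end{thm}

\begin{proof}
Divide $E_1,\dots,E_r$ into $u$ pairs and $v$ triples. By parts (1) and (3) of Proposition \ref{P:blocks}, we may attach a genus $2$ curve to each pair and a hyperelliptic genus $5$ curve to each triple, in such a way that the resulting curves $C_1,\dots,C_k$ are pairwise non-isomorphic.

Normalize each hyperelliptic map $C_i\to\PP^1$ so that $0$, $1$ and $\infty$ are branch points. Let $X$ be the curve whose function field is the compositum of these $k$ quadratic extensions of $\CC(\PP^1)$. Its group is $(\ZZ/2\ZZ)^m$ with $m\leq k$. Its number $n$ of branch points satisfies $6\leq n\leq3+3u+9v$. By \eqref{eq:two},
\[g(X)=1+2^{m-2}(n-4)\leq1+2^{k-2}(3u+9v-1).\]
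The $C_i$ correspond to distinct characters, since they are not isomorphic. So $JX$ is isogenous to the product of $JC_1\times\cdots\times JC_k$ and some further Jacobians, and \eqref{eq:goal} holds.

For the last statement, take $u=3k-r$ and $v=r-2k$.
\end{proof}

\subsection{Examples over an elliptic curve}

For small $r$ it is better to use one of the prescribed curves as the base.

\begin{thm}\label{T:ell}
We have $e(4)\leq6$ and $e(5)\leq8$.
\end{thm}

\begin{proof}
By Proposition \ref{P:blocks}(2), there is a double cover $C_1\to E_1$ with four branch points and Prym variety isogenous to $E_2\times E_3$. If $r=4$, let $C_2\to E_1$ be a double cover with two branch points and Prym variety isogenous to $E_4$. If $r=5$, let it have four branch points and Prym variety isogenous to $E_4\times E_5$. In both cases we may take $C_2\not\cong C_1$.

Compose each cover with a translation of $E_1$, so that both are branched at the origin. Their compositum is a $(\ZZ/2\ZZ)^2$-cover $X\to E_1$. It has $n\leq5$ branch points if $r=4$, and $n\leq7$ if $r=5$. By \eqref{eq:two} the genus of $X$ is $1+n$, and
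\[JX\sim E_1\times\cdots\times E_r\times A,\qquad \dim A\leq3.\]
Every complex abelian variety is isogenous to a principally polarized one. In dimension at most $3$, a principally polarized abelian variety is a product of Jacobians \cite{ou}. Thus $A$ may be taken to be a product of Jacobians.
\end{proof}

Table \ref{Tb:bounds} compares these bounds with the conjectured values.

\begin{table}[ht]
\caption{The conjectured value $b(r)$ and our upper bound for $e(r)$.}\label{Tb:bounds}
\begin{tabular}{r r r l}
$r$ & $b(r)$ & Upper bound & Construction\\ \hline
4 & 9 & 6 & Theorem \ref{T:ell}\\
5 & 9 & 8 & Theorem \ref{T:ell}\\
6 & 25 & 17 & $(u,v)=(3,0)$\\
8 & 65 & 41 & $(u,v)=(1,2)$\\
9 & 65 & 53 & $(u,v)=(0,3)$\\
10 & 161 & 93 & $(u,v)=(2,2)$\\
11 & 161 & 117 & $(u,v)=(1,3)$\\
12 & 385 & 141 & $(u,v)=(0,4)$\\
30 & 491521 & 22785 & $(u,v)=(0,10)$
\end{tabular}
\end{table}

\begin{cor}\label{C:conj}
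We have $e(r)<b(r)$ for all $r\geq4$ with $r\neq7$, and $e(r)/b(r)=O(2^{-r/6})$.
\end{cor}

\begin{proof}
The table covers $r\leq12$. For $r\geq13$ we have $k=\lceil r/3\rceil\geq5$ and $r\geq3k-2$, so $b(r)-1\geq2^{(3k-5)/2}(3k-3)$. By Theorem \ref{T:line},
\[\frac{b(r)-1}{e(r)-1}\geq2^{(k-1)/2}\,\frac{3k-3}{9k-1}.\]
The right side equals $12/11$ at $k=5$, increases with $k$, and has order $2^{r/6}$.
\end{proof}

\subsection{Arbitrary group actions}

In Theorem \ref{T:line} the curves $E_i$ lie inside larger factors of the decomposition. At the cost of a few more branch points, they become factors themselves.

\begin{thm}\label{T:upper}
For $k=\lceil r/3\rceil$ we have $a(r)\leq1+2^k(3k-1)$.
\end{thm}

\begin{proof}
After adding elliptic curves to the list, we may assume $r=3k$. Divide the list into triples. As in the proof of Proposition \ref{P:blocks}(3), choose pairwise distinct monic cubics $f_1,\dots,f_k$ for these triples. Let $X$ have function field
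\[\CC\bigl(x,\sqrt{x-2},\sqrt{x+2},\sqrt{f_1},\dots,\sqrt{f_k}\,\bigr).\]
This is a $(\ZZ/2\ZZ)^m$-cover of the $x$-line with $m\leq k+2$ and $6\leq n\leq3k+3$. The $3k$ double covers \eqref{eq:three} have different branch sets, so they give $3k$ different factors. The bound on the genus follows from \eqref{eq:two}.
\end{proof}

No finite group improves on this by more than a constant factor.

\begin{thm}\label{T:lower}
Let a finite group $G$ act on a curve $X$ of genus $g$. Suppose that $r\geq4$ of the factors $B_W$ in \eqref{eq:gad} are elliptic curves whose $j$-invariants are algebraically independent over $\QQ$. Then
\[g\geq1+2^{(r-4)/3}(r-1).\]
The same lower bound therefore holds for $a(r)$.
\end{thm}

\begin{proof}
Let $W_1,\dots,W_r$ be the corresponding representations, let $d_i=\dim W_i$, and let $j_i$ be the $j$-invariant of $B_{W_i}$. Each $j_i$ is transcendental, so $B_{W_i}$ has no complex multiplication and $W_i$ is absolutely irreducible.

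Dividing $X$ and $G$ by $\bigcap_i\ker W_i$ preserves these factors up to isogeny and does not raise the genus. So we may assume that this intersection is trivial. Put
\[S_i=\{p\in Y : c_p(W_i)>0\}.\]
The branch set of $X\to Y$ is then $\bigcup_iS_i$, and we call its size $n$. The Riemann--Hurwitz formula gives
\begin{equation}\label{eq:rh}
g\geq1+|G|\,(h-1+n/4).
\end{equation}
The curve $B_{W_i}$ is an isogeny factor of the Jacobian of $X/\ker W_i$, and this cover of $Y$ is unramified outside $S_i$. By Remark \ref{R:field}, $j_i$ lies in every algebraically closed field of definition of the pair $(Y,S_i)$. For nontrivial $W_i$, formula \eqref{eq:dim} reads
\begin{equation}\label{eq:sum}
\sum_{p\in S_i}c_p(W_i)=2+(2-2h)d_i .
\end{equation}
We consider three cases.

\smallskip
\emph{The case $h\geq2$.} No $W_i$ is trivial, and \eqref{eq:sum} forces $h=2$ and $S_i=\emptyset$. A curve of genus $2$ is defined over a field of transcendence degree at most $3$. This contradicts $r\geq4$.

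\smallskip
\emph{The case $h=1$.} Here $|S_i|\leq2$. Regard the sets $S_i$ of size $2$ as the edges of a graph, and choose a spanning forest of it, with $t$ edges say. Fix an origin on $Y$. Then $Y$ and the $t$ differences $p-q$ along the edges of the forest are defined over an algebraically closed field $K$ of transcendence degree at most $t+1$. Every $S_i$ has a translate which is defined over $K$. So all $j_i$ lie in $K$, and $r\leq t+1\leq n$.

Order the edges of the forest so that each contains a point $p$ lying on no earlier edge. The element $\sigma_p$ acts trivially on the representations belonging to the earlier edges, and nontrivially on the current one. The successive intersections of the kernels therefore decrease strictly, and $|G|\geq2^t\geq2^{r-1}$. Now \eqref{eq:rh} gives $g\geq1+2^{r-3}r$, which is stronger than the claim.

\smallskip
\emph{The case $h=0$.} Since $c_p(W_i)\leq d_i$, equation \eqref{eq:sum} shows that $|S_i|\geq3$. Join $i$ to $i'$ whenever $S_i$ meets $S_{i'}$, and let $\kappa$ be the number of components of this graph. The components partition the $n$ branch points. Within one component, a M\"obius transformation moves three of the points to $0,1,\infty$. So a component with $n'$ points contains at most $n'-3$ of the indices $i$. Summing over the components gives
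\begin{equation}\label{eq:moduli}
r\leq n-3\kappa .
\end{equation}

Order the indices one component at a time, so that each $S_i$ meets an earlier set unless $i$ is first in its component. Put
\[N_0=G,\qquad N_i=N_{i-1}\cap\ker W_i,\qquad t_i=\log_2[N_{i-1}:N_i].\]
Then $\sum_it_i=\log_2|G|$. Call a point of $S_i$ \emph{new} if it lies in no earlier set, and let $s_i$ be the number of new points. We claim that
\begin{equation}\label{eq:claim}
s_i\leq\begin{cases}3t_i+1&\text{if $i$ is first in its component,}\\ 3t_i&\text{otherwise.}\end{cases}
\end{equation}

This is clear if $s_i=0$. Otherwise choose a new point $p$ for which $c=c_p(W_i)$ is least. Because $p$ is new, $\sigma_p$ lies in the normal subgroup $N_{i-1}$. Proposition \ref{P:chain} gives
\[t_i\geq d_i/c\geq1 .\]
By \eqref{eq:sum} we have $s_ic\leq2d_i+2$, and so $s_i\leq2t_i+2\leq3t_i+1$. If $i$ is not first in its component, then some point which is not new contributes at least $1$ to \eqref{eq:sum}. In that case $s_ic\leq2d_i+1$, and so $s_i\leq2t_i+1\leq3t_i$. This proves \eqref{eq:claim}.

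Adding the inequalities \eqref{eq:claim} gives $n\leq3\log_2|G|+\kappa$. Together with \eqref{eq:moduli} and $\kappa\geq1$, this yields
\[|G|\geq2^{(r+2)/3}\qquad\text{and}\qquad n\geq r+3 .\]
Finally, \eqref{eq:rh} gives $g\geq1+|G|(n-4)/4\geq1+2^{(r-4)/3}(r-1)$.

\smallskip
For the statement about $a(r)$, take a tuple with algebraically independent $j$-invariants. This property is preserved by isogenies.
\end{proof}

\begin{cor}\label{C:fam}
Let $g\geq2$.
\begin{enumerate}
\item A group algebra decomposition in genus $g$ has at most $3\log_2g$ elliptic factors with algebraically independent $j$-invariants. The constant $3$ cannot be lowered.
\item Let $Z$ be an irreducible subvariety of the moduli space $\mathcal M_g$. Suppose that every curve in $Z$ has a group action for which all factors $B_W$ have dimension at most $1$. Then $\dim Z\leq3\log_2g$.
\end{enumerate}
\end{cor}

\begin{proof}
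(1) Let $r$ be the number of such factors. The bound is clear for $r\leq3$. For $r\geq4$ we have $r-1>2^{4/3}$, so Theorem \ref{T:lower} gives $g>2^{r/3}$. The curves of Theorem \ref{T:upper} have $r=(3-o(1))\log_2g$.

(2) Choose a curve $X$ in $Z$ whose field of moduli has transcendence degree at least $\dim Z$ over $\QQ$. Let $K$ be the algebraic closure of the field generated by the $j$-invariants of its factors. Then $JX$ and its polarization are defined over $K$. By Torelli's theorem, the field of moduli of $X$ lies in $K$. So at least $\dim Z$ of the $j$-invariants are algebraically independent, and (1) applies.
\end{proof}

\section{Complications}\label{S:comp}

The value $r=7$ is missing from Corollary \ref{C:conj} only because of the condition on $A$ in \eqref{eq:goal}. The proof of Theorem \ref{T:ell}, applied to three pairwise non-isomorphic curves of genus $3$, gives a cover of $E_1$ of degree at most $8$ with at most $10$ branch points. Its genus is at most $21$, which is less than $b(7)=25$, and its Jacobian contains all seven elliptic curves. We do not know whether the complement is isogenous to a product of Jacobians.

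Theorem \ref{T:lower} is not a lower bound for $e(r)$. A factor $B_W$ of larger dimension may split further, and the theorem says nothing about elliptic curves which arise in that way. Also, when the prescribed factors survive in a quotient $X/H$ by a subgroup which is not normal, the theorem bounds the genus of $X$ and not that of $X/H$. We leave open whether either possibility can bring $e(r)$ below $2^{r/3+o(r)}$.

\end{document}
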